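\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{indentfirst}
\usepackage[title]{appendix}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\He}{\mathrm{He}}

\begin{document}

\title{Condition numbers of real eigenvalues in the real elliptic ensemble:\\ an elementary derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the formula of Fyodorov and Tarnowski for the joint density of a real eigenvalue and its condition number in the $N\times N$ real elliptic Gaussian ensemble. When the left eigenvector is used as an integration variable, the density becomes the mean square of a single determinant, and the condition number enters through a Gaussian weight on one row. Expansion along that row gives a sum of four terms. The same expansion without the weight determines their coefficients. The proof uses no Laplace transform, ratio of determinants, anticommuting variables or computer algebra.
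\end{abstract}

\begin{small}
\textbf{Keywords:} eigenvalue condition numbers, eigenvector overlaps, real elliptic ensemble

\textit{Mathematics Subject Classification:} 60B20
\end{small}

\section{Introduction}

Let $\lambda_i$ be a simple real eigenvalue of a real matrix $X$, with right and left eigenvectors $\bb r_i$ and $\bb l_i$ normalized by $\bb l_i^T\bb r_i=1$. To first order, a perturbation of norm $\epsilon$ moves $\lambda_i$ by at most $\epsilon\kappa_i$, where $\kappa_i=|\bb l_i|\,|\bb r_i|\ge 1$ is the eigenvalue condition number. Its square is known as the diagonal overlap.

For random matrices the subject goes back to Chalker and Mehlig \cite{CM1998}, who computed mean overlaps in the complex Ginibre ensemble. The law of the diagonal overlap in that ensemble was found by Bourgade and Dubach \cite{BD2020} and by Fyodorov \cite{F2018}, who also treated real eigenvalues of real Ginibre matrices. Fyodorov and Tarnowski \cite{FT2021} extended the latter result to the real elliptic ensemble, whose probability measure on $N\times N$ matrices is
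\begin{equation}\label{eq:ensemble}
C_N^{-1}\exp\left[-\frac{\tr(XX^T-\tau X^2)}{2(1-\tau^2)}\right]dX,
\qquad
C_N=(2\pi)^{\frac{N^2}{2}}(1+\tau)^{\frac N2}(1-\tau^2)^{\frac{N(N-1)}{4}},
\end{equation}
with $0\le\tau<1$. Their main theorem gives the joint density function (JDF) of $\lambda_i$ and $\kappa_i$ exactly at finite $N$. It is the starting point for the bulk, edge and weakly non-Hermitian limits in \cite{FT2021}, and for the weakly non-normal edge limit in \cite{T2024}.

As far as we know, the original proof is the only one in the literature. It writes the Laplace transform of the JDF as the mean of a determinant divided by the square root of another determinant. This mean is computed by supersymmetry, with four Grassmann vectors, four Hubbard--Stratonovich transformations, a $4N\times4N$ Pfaffian and an integral over $2\times2$ Gram matrices. An apparent divergence is then removed by a separately proved identity, and the terms are collected with computer algebra.

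The aim of this note is to replace that computation by the expansion of one determinant along one row. Several of the ingredients are due to others. The partial Schur decomposition comes from Edelman, Kostlan and Shub \cite{EKS1994}, and its application to overlaps from \cite{F2018}. The idea of avoiding the ratio of determinants by a change of variables appears in Osman's proof of universality of diagonal overlaps \cite{O2024}, where it is used for the asymptotic analysis of Gauss-divisible matrices with independent entries. Related Kac--Rice formulas involving both eigenvectors are considered in \cite{F2025,H2026}. Row and column expansions were combined with exponential generating functions by G\"otze and K\"osters \cite{GK2009,K2008} to compute second moments of characteristic polynomials of Wigner matrices. For the ensemble \eqref{eq:ensemble} that second moment is due to Akemann, Phillips and Sommers \cite{APS2009}, and we recover it along the way.

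What we add is the observation that, in the elliptic ensemble, fixing the condition number only changes the mean and the variances of one Gaussian row. As a result a single identity, Lemma~\ref{lem:row} below, supplies both the dependence of the JDF on $\kappa_i$ and the recurrence for its coefficients. Apart from calculus and the basic recurrences of Hermite polynomials, the only result we use without proof is Mehler's formula \eqref{eq:Mehler}.

\section{Statement of the main results}

Write $\av{\cdots}_N$ for the mean with respect to \eqref{eq:ensemble}, and attach to each real eigenvalue the variable
\begin{equation}\label{eq:q}
q_i=\frac{\kappa_i^2-1}{1-\tau}.
\end{equation}
The JDF $\cP_N^\tau$ is defined by requiring that, for all Borel functions $\varphi\ge0$,
\begin{equation}\label{eq:JDF}
\Big\langle\sum_{\lambda_i\in\mathbb R}\varphi(\lambda_i,q_i)\Big\rangle_N
=\int_{\mathbb R}dz\int_0^\infty dq\;\varphi(z,q)\,\cP_N^\tau(z,q).
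\end{equation}

Let $\He_k$ be the monic Hermite polynomials for the weight $e^{-y^2/2}$. Put $p_k=\tau^{k/2}\He_k(z/\sqrt\tau)$, which for $\tau=0$ means $p_k=z^k$. Thus
\begin{equation}\label{eq:Hermite}
p_0=1,\qquad p_{k+1}=zp_k-k\tau p_{k-1},\qquad \partial_zp_k=kp_{k-1}.
\end{equation}
Throughout, quantities with a negative index are zero. With the abbreviation
\[
K_k=\frac{(k+1)p_k^2-kp_{k-1}p_{k+1}}{k!},
\]
the three families of polynomials used in \cite{FT2021} are
\begin{equation}\label{eq:PRT}
P_m=m!\sum_{k=0}^mK_k,\qquad
R_m=\frac{m!}{2}\sum_{k=0}^m\frac{(k+2)p_{k+1}p_k-kp_{k+2}p_{k-1}}{k!},\qquad
T_m=m!\sum_{k=0}^mkK_k .
\end{equation}

\begin{theorem}[Fyodorov and Tarnowski {\cite[Theorem 2.1]{FT2021}}]\label{th:main}
Let $N\ge2$ and $0\le\tau<1$, and put $m=N-2$. For $z\in\mathbb R$ and $q>0$,
\begin{equation}\label{eq:main}
\cP_N^\tau(z,q)=\frac{1}{2(1+\tau)\sqrt{2\pi}\,m!}\,
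\frac{e^{-\frac{z^2}{2(1+\tau)}\left(1+\frac q{1+q}\right)}}{\sqrt{q(1+q)}}
\left(\frac q{1+\tau+q}\right)^{\frac m2}W_m(z,q),
\end{equation}
where
\begin{multline}\label{eq:W}
W_m=\frac{(1+\tau-2z^2)P_m+2z(R_m+\tau mR_{m-1})}{1+q}+\frac{z^2P_m}{(1+q)^2}
+\frac{\tau^2(1+\tau)^2m(m+2)P_{m-1}}{(1+\tau+q)^2}\\
+\frac{(1+\tau)(1-\tau^2)\,m\,(mP_{m-1}-T_{m-1})}{1+\tau+q}
-\frac{2\tau(1+\tau)\,m\,zR_{m-1}}{(1+q)(1+\tau+q)} .
\end{multline}
\end{theorem}

\begin{remark}\label{rem:q}
Formulas \eqref{eq:main} and \eqref{eq:W} are exactly those of \cite{FT2021}. In the arXiv text of that paper, however, the variable is printed as $q=(1-\tau)(\kappa^2-1)$. This is a misprint for \eqref{eq:q}: the Laplace transform in $\kappa^2-1$ obtained in \cite[Theorem 3.2]{FT2021} has the kernel $e^{-p(1-\tau)q}$. Appendix~\ref{app:two} confirms \eqref{eq:q} by an independent computation for $N=2$.
\end{remark}

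\begin{remark}
The proof shows that $R_m+\tau mR_{m-1}=zP_m$, so the first numerator in \eqref{eq:W} is just $(1+\tau)P_m$. It also identifies $W_m$ as the mean square of a real determinant, which explains why $W_m$ is positive.
\end{remark}

\section{Derivation of the main results}

Two properties of the ensemble can be read off from \eqref{eq:ensemble}. It is invariant under orthogonal conjugation. Moreover, the diagonal entries and the pairs $(X_{ij},X_{ji})$, $i<j$, are independent centered Gaussians, with
\begin{equation}\label{eq:cov}
\av{X_{ii}^2}=1+\tau,\qquad \av{X_{ij}^2}=1,\qquad \av{X_{ij}X_{ji}}=\tau\qquad(i\ne j).
\end{equation}

\subsection{Partial Schur decomposition}

We first express the JDF through a matrix of size $N-1$ whose first row carries a Gaussian weight. Below, $\bb e_1$ denotes the first coordinate vector.

\begin{lemma}\label{lem:Schur}
The JDF exists and equals
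\begin{equation}\label{eq:Schur}
\cP_N^\tau(z,q)=\frac{q^{\frac{N-3}2}\,e^{-\frac{z^2}{2(1+\tau)}}}{2\sqrt{2\pi}\,(N-2)!\,(1+\tau)^{\frac N2}}
\av{\det(z-Y)^2\exp\left[-\frac{q\,|\bb e_1^T(z-Y)|^2}{2(1+\tau)}\right]}_{N-1},
\end{equation}
where the mean is taken over $Y$.
\end{lemma}

\begin{proof}
For $\bb r$ in the hemisphere $\{\bb r\in S^{N-1}:r_1>0\}$, let $O$ be an orthogonal matrix with first column $\bb r$, depending smoothly on $\bb r$. For instance, take minus the reflection in the hyperplane $(\bb r+\bb e_1)^\perp$. Following \cite{EKS1994}, consider the map
\[
(\bb r,z,\bb w,Y)\longmapsto X=O\tilde XO^T,\qquad
\tilde X=\begin{pmatrix}z&\bb w^T\\0&Y\end{pmatrix}.
\]
Almost every $X$ has simple spectrum and no eigenvector orthogonal to $\bb e_1$. Such an $X$ has exactly one preimage for each of its real eigenvalues $z$.

To find the Jacobian, write $O^T\,dX\,O=d\tilde X+[O^TdO,\tilde X]$. The first column of $O^TdO$ is $O^Td\bb r=(0,\boldsymbol\omega^T)^T$, where $\boldsymbol\omega$ lists the components of $d\bb r$ in an orthonormal tangent frame. The lower left block of $O^T\,dX\,O$ is therefore $(z-Y)\boldsymbol\omega$. The other blocks are $dz$, $d\bb w^T$ and $dY$, plus terms linear in $\boldsymbol\omega$. Hence the Jacobian is $|\det(z-Y)|$, and the left side of \eqref{eq:JDF} equals
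\begin{equation}\label{eq:w}
\frac{|S^{N-1}|}2\,\frac{C_{N-1}}{C_N}\int_{\mathbb R}dz\,e^{-\frac{z^2}{2(1+\tau)}}
\av{|\det(z-Y)|\int_{\mathbb R^{N-1}}d\bb w\,e^{-\frac{|\bb w|^2}{2(1-\tau^2)}}\,\varphi(z,q)}_{N-1}.
\end{equation}
Here $q$ may be computed from $\tilde X$, because orthogonal conjugation preserves condition numbers.

The right eigenvector of $\tilde X$ for the eigenvalue $z$ is $\bb e_1$. The left one is $(1,\bb b^T)$, where $\bb w^T=\bb b^T(z-Y)$. Thus $\kappa^2=1+|\bb b|^2$, that is, $\bb b=\sqrt{(1-\tau)q}\;\bb n$ with $\bb n\in S^{N-2}$. Since $z-Y$ is almost surely invertible, we may integrate over $\bb b$ in place of $\bb w$ (compare \cite{O2024}). Then
\[
d\bb w=|\det(z-Y)|\,\tfrac12(1-\tau)^{\frac{N-1}2}q^{\frac{N-3}2}\,dq\,dS(\bb n),
\qquad
\frac{|\bb w|^2}{1-\tau^2}=\frac{q\,|\bb n^T(z-Y)|^2}{1+\tau}.
\]
The integrand is nonnegative, so we may average over $Y$ first. By orthogonal invariance that mean does not depend on $\bb n$. We can therefore put $\bb n=\bb e_1$ and replace $\int dS(\bb n)$ by $|S^{N-2}|$, with $|S^0|=2$. This gives \eqref{eq:Schur}, the constant coming from
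\[
|S^{N-1}|\,|S^{N-2}|=\frac{2(2\pi)^{N-1}}{(N-2)!},\qquad
\frac{C_N}{C_{N-1}}=(2\pi)^{N-\frac12}(1+\tau)^{\frac N2}(1-\tau)^{\frac{N-1}2}.\qedhere
\]
\end{proof}

\subsection{Expansion along one row}

Let $X_m$ be an elliptic matrix of size $m$. Put $D_m=\det(z-X_m)$, let $A_m=\adj(z-X_m)$ be the adjugate matrix, and define
\[
f_m=\av{D_m^2},\qquad g_m=\av{D_m\tr A_m},\qquad h_m=\av{\tr A_m^TA_m}.
\]
For $m=0$ we have $D_0=f_0=1$ and $g_0=h_0=0$. By \eqref{eq:cov} we can write
\begin{equation}\label{eq:border}
z-X_{m+1}=\begin{pmatrix}a&-\bb u^T\\-\bb v&z-X_m\end{pmatrix},
\qquad \bb v=\tau\bb u+\sqrt{1-\tau^2}\,\boldsymbol\xi .
\end{equation}
Here $a,\bb u,\boldsymbol\xi,X_m$ are independent, $a$ is Gaussian with mean $z$ and variance $1+\tau$, and $\bb u,\boldsymbol\xi$ are standard Gaussian vectors in $\mathbb R^m$. The cofactors of the first row, and the expansion along that row, are
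\begin{equation}\label{eq:cofactor}
A_{m+1}\bb e_1=\begin{pmatrix}D_m\\A_m\bb v\end{pmatrix},\qquad
D_{m+1}=aD_m-\bb u^TA_m\bb v .
\end{equation}

\begin{lemma}\label{lem:row}
Let $m\ge0$, $q\ge0$ and $s=\frac{1+\tau}{1+\tau+q}$. Then
\begin{equation}\label{eq:row}
\av{D_{m+1}^2\,e^{-\frac{q(a^2+|\bb u|^2)}{2(1+\tau)}}}
=\frac{s^{m/2}}{\sqrt{1+q}}\;e^{-\frac{z^2}{2(1+\tau)}\frac q{1+q}}\;V_m(z,q),
\end{equation}
where
\begin{equation}\label{eq:V}
V_m=\left(\frac{1+\tau}{1+q}+\frac{z^2}{(1+q)^2}\right)f_m-\frac{2\tau sz}{1+q}\,g_m
+\tau^2s^2m(m+2)f_{m-1}+(1-\tau^2)\,s\,h_m .
\end{equation}
\end{lemma}

\begin{proof}
We absorb the weight into the Gaussian densities of $a$ and $\bb u$, using
\[
(a-z)^2+qa^2=(1+q)\Big(a-\frac z{1+q}\Big)^2+\frac{qz^2}{1+q},
\qquad |\bb u|^2+\frac{q|\bb u|^2}{1+\tau}=\frac{|\bb u|^2}s .
\]
This produces the prefactor in \eqref{eq:row}, multiplied by $\mathbb E_qD_{m+1}^2$. Under the new expectation $\mathbb E_q$, the Gaussian variable $a$ has mean $\frac z{1+q}$ and variance $\frac{1+\tau}{1+q}$, and $\bb u/\sqrt s$ is a standard Gaussian vector. The laws of $\boldsymbol\xi$ and $X_m$ are unchanged, and all four remain independent.

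By \eqref{eq:border} and \eqref{eq:cofactor},
\[
D_{m+1}=aD_m-\tau\,\bb u^TA_m\bb u-\sqrt{1-\tau^2}\;\bb u^TA_m\boldsymbol\xi .
\]
In the square of this expression the terms linear in $\boldsymbol\xi$ have mean zero. Since $\mathbb E_q\,u_iu_j=s\delta_{ij}$, we are left with
\[
\mathbb E_qD_{m+1}^2=(\mathbb E_qa^2)\,f_m-2\tau s\,(\mathbb E_qa)\,g_m
+\tau^2\,\mathbb E_q(\bb u^TA_m\bb u)^2+(1-\tau^2)\,s\,h_m .
\]
For $m=0$ the third term is absent. For $m\ge1$ the law of $A_m$ is invariant under orthogonal conjugation, so for fixed $\bb u$ we may replace $\bb u$ by $|\bb u|\bb e_1$ in that term. As $(A_m)_{11}$ is distributed as $D_{m-1}$, we obtain
\[
\mathbb E_q(\bb u^TA_m\bb u)^2=\big(\mathbb E_q|\bb u|^4\big)f_{m-1}=s^2m(m+2)f_{m-1}.\qedhere
\]
\end{proof}

\subsection{The three coefficients}

The dependence on $q$ is now explicit. It remains to express $f_m$, $g_m$ and $h_m$ through Hermite polynomials.

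\begin{lemma}\label{lem:coeff}
For all $m\ge0$,
\[
f_m=P_m,\qquad g_m=mR_{m-1},\qquad h_m=m(mP_{m-1}-T_{m-1}),\qquad R_m+\tau mR_{m-1}=zP_m .
\]
\end{lemma}

\begin{proof}
By invariance under permutations of the coordinates, $g_{m+1}=(m+1)\av{D_{m+1}(A_{m+1})_{11}}$ and $h_{m+1}=(m+1)\av{|A_{m+1}\bb e_1|^2}$. Insert \eqref{eq:cofactor}, and use $\av{u_iv_j}=\tau\delta_{ij}$ and $\av{v_iv_j}=\delta_{ij}$. This gives the first two of the recurrences
\begin{align}
g_{m+1}&=(m+1)(zf_m-\tau g_m),\label{eq:recg}\\
h_{m+1}&=(m+1)(f_m+h_m),\label{eq:rech}\\
f_{m+1}&=(1+\tau+z^2)f_m-2\tau zg_m+\tau^2m(m+2)f_{m-1}+(1-\tau^2)h_m ,\label{eq:recf}
\end{align}
and the third is Lemma~\ref{lem:row} at $q=0$. Introduce the formal power series $F(x)=\sum_{m\ge0}f_mx^m/m!$, and likewise $G$ and $H$. The recurrences become
\[
G=\frac{zxF}{1+\tau x},\qquad H=\frac{xF}{1-x},\qquad
F'=(1+\tau+z^2)F-2\tau zG+\tau^2(x^2F'+3xF)+(1-\tau^2)H .
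\]
Eliminating $G$ and $H$, and using $1+\tau^2x+\frac{(1-\tau^2)x}{1-x}=\frac{1-\tau^2x^2}{1-x}$, we find
\[
\frac{F'}F=\frac1{1-x}+\frac\tau{1-\tau x}+\frac{\tau^2x}{1-\tau^2x^2}+\frac{z^2}{(1+\tau x)^2}.
\]
Since $F(0)=1$, it follows that
\begin{equation}\label{eq:F}
(1-x)(1-\tau x)F(x)=\frac{1}{\sqrt{1-\tau^2x^2}}\exp\left(\frac{z^2x}{1+\tau x}\right)=\sum_{k\ge0}\frac{p_k^2}{k!}\,x^k .
\end{equation}
For $\tau=0$ the last equality is the exponential series. For $\tau>0$ it is the diagonal case of Mehler's formula \cite[\S18.18]{DLMF},
\begin{equation}\label{eq:Mehler}
\sum_{k\ge0}\He_k(y)^2\,\frac{\rho^k}{k!}=\frac1{\sqrt{1-\rho^2}}\exp\left(\frac{\rho y^2}{1+\rho}\right),\qquad |\rho|<1,
\end{equation}
taken at $y=z/\sqrt\tau$ and $\rho=\tau x$.

Next, for $k\ge1$, apply the three-term recurrence \eqref{eq:Hermite} to $p_{k+1}$ and to one factor of $p_k^2$:
\[
K_k-\frac{p_k^2}{k!}=\frac{p_k^2-p_{k-1}p_{k+1}}{(k-1)!}
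=\tau\,\frac{kp_{k-1}^2-(k-1)p_{k-2}p_k}{(k-1)!}=\tau K_{k-1}.
\]
As $K_0=1$, the right side of \eqref{eq:F} equals $(1-\tau x)\sum_kK_kx^k$. Therefore
\[
F=\frac1{1-x}\sum_{k\ge0}K_kx^k,\qquad H=\frac x{(1-x)^2}\sum_{k\ge0}K_kx^k .
\]
The coefficients of $x^m$ give $f_m=P_m$ and $h_m=m!\sum_{k<m}(m-k)K_k=m(mP_{m-1}-T_{m-1})$.

Finally, $\tr A_m=\partial_zD_m$, so $g_m=\frac12\partial_zP_m$. From $\partial_zp_k=kp_{k-1}$ we get
\[
\partial_zK_{k+1}=\frac{(k+2)p_{k+1}p_k-kp_{k+2}p_{k-1}}{k!},
\]
which is the summand in the definition of $R_m$. Hence $g_m=mR_{m-1}$. Substituting this into \eqref{eq:recg} yields $R_m=zP_m-\tau mR_{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $m=N-2$, the mean in \eqref{eq:Schur} is the left side of \eqref{eq:row}. Since
\[
\frac{q^{\frac{m-1}2}s^{\frac m2}}{(1+\tau)^{\frac m2+1}}
=\frac1{(1+\tau)\sqrt q}\left(\frac q{1+\tau+q}\right)^{\frac m2},
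\]
Lemmas~\ref{lem:Schur} and~\ref{lem:row} give \eqref{eq:main} with $V_m$ in place of $W_m$. The last identity of Lemma~\ref{lem:coeff} reduces the first numerator in \eqref{eq:W} to $(1+\tau)P_m$. By the other three identities, \eqref{eq:V} and \eqref{eq:W} then agree term by term.
\end{proof}

\begin{appendices}

\section{The case $N=2$ and the scaling of $q$}\label{app:two}

This appendix supports Remark~\ref{rem:q} and is not used in the proof. Let $X$ be a $2\times2$ matrix with distinct real eigenvalues. Its triangular form shows that both eigenvalues have
\[
\kappa^2-1=\frac{(X_{12}-X_{21})^2}{\Delta},\qquad
\Delta=(X_{11}-X_{22})^2+(X_{12}+X_{21})^2-(X_{12}-X_{21})^2 ,
\]
where $\Delta=(\lambda_1-\lambda_2)^2$ is the discriminant. By \eqref{eq:cov}, the three squares in $\Delta$ are $2(1+\tau)\eta_1^2$, $2(1+\tau)\eta_2^2$ and $2(1-\tau)\eta_3^2$, with independent standard Gaussians $\eta_j$. Up to a null event, the eigenvalues are thus real and satisfy $\kappa^2-1\le(1-\tau)q$ exactly when
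\[
\eta_1^2+\eta_2^2\ge c\,\eta_3^2,\qquad c=\frac{1-\tau+1/q}{1+\tau}.
\]
This event has probability $\langle e^{-c\eta_3^2/2}\rangle=(1+c)^{-1/2}$. The mean number of such eigenvalues is therefore $2\sqrt{(1+\tau)q/(1+2q)}$.

On the other hand, \eqref{eq:main} with $W_0=\frac{1+\tau}{1+q}+\frac{z^2}{(1+q)^2}$ gives
\[
\int_{\mathbb R}\cP_2^\tau(z,q)\,dz=\frac{\sqrt{1+\tau}}{\sqrt q\,(1+2q)^{3/2}}
=\frac d{dq}\left(2\sqrt{\frac{(1+\tau)q}{1+2q}}\right).
\]
The two computations agree. The function in parentheses is strictly increasing, so no multiple of $\kappa^2-1$ other than \eqref{eq:q} is compatible with \eqref{eq:main}.

\end{appendices}

\end{document}
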